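\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[A short proof of the Kramers-Smoluchowski asymptotics]
{A short proof of the reaction-diffusion limit for scaled
Kramers-Smoluchowski equations with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Seo and Tabrizian
\cite{ST} that the time-rescaled Kramers-Smoluchowski equation with a
multi-well potential on $\bb{R}^d$ converges to a system of
reaction-diffusion equations. We write down an approximate solution in closed
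form and compare it with the true solution by one energy estimate. The
convergence proof needs no capacity or spectral asymptotics, no elliptic
regularity, and no extraction of subsequences. It also gives strong
convergence, uniformly on bounded time intervals, with a rate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Kramers-Smoluchowski equation
\begin{equation}\label{ks}
\begin{cases}
\tau_{\epsilon}\left(\rho_{t}^{\epsilon}-a\,\Delta_{x}\rho^{\epsilon}\right)
=\textup{div}_{\xi}\left[D_{\xi}\rho^{\epsilon}
+\frac{1}{\epsilon}\rho^{\epsilon}D_{\xi}\Phi\right]
 & \mbox{in }U\times\bb{R}^{d}\times(0,T]\;,\\
\partial\rho^{\epsilon}/\partial\nu=0
 & \mbox{on }\partial U\times\bb{R}^{d}\times(0,T]\;,\\
\rho^{\epsilon}=\rho_{0}^{\epsilon}
 & \mbox{on }U\times\bb{R}^{d}\times\{t=0\}\;.
\end{cases}
\end{equation}
Here $\rho^\epsilon(x,\xi,t)$ is the density of molecules with position $x$ and
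chemical state $\xi$, the potential $\Phi=\Phi(\xi)$ has several wells, and the
factor $\tau_\epsilon$ speeds up time so that transitions between wells occur
at rates of order one. As $\epsilon\to0$, the density concentrates at the
bottoms of the wells, and the masses there solve a reaction-diffusion system.
The precise statement is Theorem \ref{main}.

For an even double-well potential on the line, this limit was obtained by
variational methods in \cite{PSV,HN,AMPSV}. Evans and Tabrizian \cite{ET}
treated symmetric double wells in $\bb{R}^d$, and the general theorem is due to
Seo and Tabrizian \cite{ST}. The proof in \cite{ST} tests \eqref{ks} against the
solution of a Poisson equation. To determine this solution on the wells, it
combines the sharp capacity asymptotics of \cite{BEGK}, an elliptic $L^\infty$
bootstrap, and a truncation argument with three successive limits. A
compactness argument then gives the limit of $\rho^\epsilon$.

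Two other routes are known for the equation without the variable $x$. Michel
and Zworski \cite{MZ} obtain quantitative results from the low spectrum of the
Witten Laplacian, relying on \cite{M} when $d>1$. The papers \cite{RS,LS,LLS}
study a Poisson or resolvent equation, whose solution is shown to be uniformly
close to a constant on each well; the constants are identified by means of
explicit test functions. These three papers also obtain conclusions about the
underlying diffusion process, which we do not address.

Our proof involves no auxiliary equation. To the $i$th well we attach one
smooth function $g_i$, independent of $\epsilon$, and we put
$\psi_i^\epsilon=N(g_i/\sqrt\epsilon)$, where $N$ is the standard normal
distribution function. The main point, Theorem \ref{test}, is that the
$\xi$-part of the equation acts on these functions as the limiting reaction
matrix does, up to an error $O(\sqrt\epsilon)$ \emph{in the dual of the energy
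norm}. In Morse coordinates, this follows from one Gaussian identity and the
Cauchy-Schwarz and Poincar\'e inequalities. An error of this kind is exactly
what the basic energy estimate for \eqref{ks} can absorb. Hence we need neither
a spectral gap nor any pointwise bound on an unknown function. The other tools
we use are Laplace's method and the standard theory of linear parabolic
equations.

Several ingredients come from earlier work. The error-function profile at a
saddle goes back to Kramers \cite{K}. It gives the upper bound on capacities in
\cite{BEGK}, where the lower bound comes from integrating along lines across
the saddle. Lemma \ref{flux} is a bilinear form of these two computations, close
in spirit to the use of flows in \cite{LMS}. Error functions of a smooth phase
on fixed neighborhoods of the saddles are the Gaussian quasimodes of
\cite{LM,BLM,DG}, and pairing such a profile with an unknown function is the
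device of \cite{RS,LS,LLS}. Morse coordinates and an energy estimate below the
barrier are used for capacities in \cite{WZ}, and a related one-dimensional
argument with smoothed masses of the wells appears in \cite{HN2}. What we add is
the dual-norm estimate for arbitrary finite-energy functions, its short proof,
and the observation that it implies the whole theorem of \cite{ST}.

Section \ref{s2} describes the model and states the theorem. Section \ref{s3}
contains two elementary estimates. The test functions are constructed in
Section \ref{s4}, and the theorem is proved in Section \ref{s5}.

\section{Model and Main Result}\label{s2}

\subsection{Potential $\Phi$}

Let $\Phi\in C^\infty(\bb{R}^d)$, $d\ge1$, have finitely many critical points
and tend to $+\infty$ at infinity, and let $e^{-\Phi/\epsilon_0}$ be integrable
for some $\epsilon_0>0$. Fix a height $H$. The \emph{valleys}
$\mc{W}_1,\dots,\mc{W}_K$ are the connected components of $\{\Phi<H\}$. We make
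two assumptions about them.
\begin{enumerate}
\item The minimum of $\Phi$ over each valley $\mc{W}_i$ has the same value $h$.
It is attained at a single point $m_i$, and $D^2\Phi(m_i)$ is non-degenerate.
\item For $i\ne j$, each point $s$ of
$\mc{S}_{i,j}=\overline{\mc{W}}_i\cap\overline{\mc{W}}_j$ is a critical point at
which $D^2\Phi$ has one negative eigenvalue $-\lambda_s$ and $d-1$ positive
ones.
\end{enumerate}
The sets $\mc{S}_{i,j}$ are finite, and $\Phi=H$ on them. Put
\begin{equation*}
\mu_i=\frac{1}{\sqrt{\det D^2\Phi(m_i)}}\;,\qquad
\mu=\sum_{i=1}^K\mu_i\;,\qquad \widehat\mu_i=\frac{\mu_i}{\mu}\;,
\end{equation*}
and, with the convention $\kappa_{i,i}=0$,
\begin{equation*}
\kappa_s=\frac{\lambda_s}{2\pi\sqrt{|\det D^2\Phi(s)|}}\;,\qquad
\kappa_{i,j}=\sum_{s\in\mc{S}_{i,j}}\kappa_s\;,\qquad
r_{i,j}=\frac{\kappa_{i,j}}{\mu_i}\;.
\end{equation*}
We fix open balls $\mc{V}_i$ centered at $m_i$ with
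$\overline{\mc{V}}_i\subset\mc{W}_i$. Their union is denoted by $\mc{V}$, and the
indicator function of $\mc{V}_i$ by $\chi_i$.

\subsection{Kramers-Smoluchowski equation}

In \eqref{ks}, $U\subset\bb{R}^n$ is a bounded smooth domain, $T>0$, and
$a=a(\xi)$ is smooth and bounded with $\inf a>0$. We write $a_i=a(m_i)$ and
\begin{equation*}
\tau_\epsilon=\frac{e^{-(H-h)/\epsilon}}{\epsilon}\;,\qquad
Z_\epsilon=\int_{\bb{R}^d}e^{-\Phi/\epsilon}d\xi\;,\qquad
\sigma^\epsilon=\frac{e^{-\Phi/\epsilon}}{Z_\epsilon}\;,\qquad
w^\epsilon=\frac{\sigma^\epsilon}{\tau_\epsilon}\;.
\end{equation*}
In terms of $u^\epsilon=\rho^\epsilon/\sigma^\epsilon$, the equation reads
$\sigma^\epsilon(u^\epsilon_t-a\Delta_xu^\epsilon)
=\textup{div}_\xi(w^\epsilon D_\xi u^\epsilon)$. Let
$\ms{H}=L^2(U\times\bb{R}^d,\sigma^\epsilon d\xi dx)$, let
\begin{equation*}
\ms{E}(u,v)=\int_U\int_{\bb{R}^d}
\big(a\,\sigma^\epsilon D_xu\cdot D_xv+w^\epsilon D_\xi u\cdot D_\xi v\big)
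\,d\xi dx\;,
\end{equation*}
and let $\ms{H}^1$ be the Sobolev space with norm
$\|v\|_{\ms{H}^1}^2=\|v\|_{\ms{H}}^2+\ms{E}(v,v)$. By the solution of \eqref{ks} we
mean the finite-energy solution, defined by
\begin{equation}\label{weak}
\langle u_t^\epsilon,v\rangle+\ms{E}(u^\epsilon,v)=0
\quad\mbox{for all }v\in\ms{H}^1\mbox{ and a.e. }t\;,\qquad
u^\epsilon(0)=u_0^\epsilon:=\rho_0^\epsilon/\sigma^\epsilon\;.
\end{equation}
By Lions' theorem \cite[Chapter XVIII]{DL}, for each $u_0^\epsilon\in\ms{H}$ this
problem has exactly one solution in the class
\begin{equation}\label{class}
u\in L^2(0,T;\ms{H}^1)\;,\qquad u_t\in L^2(0,T;(\ms{H}^1)^*)\;.
\end{equation}
Moreover, every $u$ in this class belongs to $C([0,T];\ms{H})$, and
$\|u\|_{\ms{H}}^2$ is absolutely continuous with derivative
$2\langle u_t,u\rangle$. A bounded classical solution $u^\epsilon$ is a
finite-energy solution, as one sees by testing the equation with
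$\zeta^2u^\epsilon$ for cutoffs $\zeta(\xi)\uparrow1$ with $|D\zeta|\le1$.

The limit problem is, for $1\le i\le K$,
\begin{equation}\label{rd}
\begin{cases}
\partial_t\alpha_i-a_i\Delta_x\alpha_i
=\sum_{j=1}^K(r_{j,i}\alpha_j-r_{i,j}\alpha_i) & \mbox{in }U\times(0,T]\;,\\
\partial\alpha_i/\partial\nu=0 & \mbox{on }\partial U\times(0,T]\;,\\
\alpha_i=\alpha_i^0 & \mbox{on }U\times\{t=0\}\;.
\end{cases}
\end{equation}
For $\alpha^0=(\alpha_1^0,\dots,\alpha_K^0)\in L^2(U;\bb{R}^K)$, Lions' theorem
gives a unique weak solution, with $H^1(U)$ in place of $\ms{H}^1$ in
\eqref{class}. By the usual regularity theory for the heat equation, this
solution is smooth on $\overline U\times(0,T]$, and also on $U\times[0,T]$ if
$\alpha^0$ is smooth in $U$. We measure the distance between the two solutions
by
\begin{equation*}
\Theta_\epsilon(t)=\Big\|u^\epsilon(t)
-\sum_{i=1}^K\frac{\alpha_i(t)}{\widehat\mu_i}\,\chi_i\Big\|_{\ms{H}}\;.
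\end{equation*}

\begin{theorem}\label{main}
There is a constant $C$ such that, for all small $\epsilon$, all
$u_0^\epsilon\in\ms{H}$ and all $\alpha^0\in L^2(U;\bb{R}^K)$,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\Theta_\epsilon(t)\;\le\;
C\big(\Theta_\epsilon(0)+\sqrt\epsilon\,\|\alpha^0\|_{L^2(U)}\big)\;.
\end{equation}
Suppose in particular that the functions $u_0^\epsilon$ are uniformly bounded
and that
\begin{equation}\label{init}
u_0^\epsilon\to\alpha_i^0/\widehat\mu_i
\quad\mbox{locally uniformly in }\overline U\times\mc{W}_i\;,\quad 1\le i\le K\;.
\end{equation}
Then, for every $t\in[0,T]$ and in the sense of Remark \ref{sense},
\begin{equation}\label{wc}
\rho^\epsilon(x,\xi,t)\,d\xi\;\rightharpoonup\;
\sum_{i=1}^K\alpha_i(x,t)\,\delta_{m_i}\qquad\mbox{as }\epsilon\to0\;.
\end{equation}
\end{theorem}

\begin{rem}\label{sense}
Let $f(x,\xi,t)$ be a bounded Borel function that is continuous in $\xi$ at
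$m_1,\dots,m_K$. The assertion \eqref{wc} is that
\begin{equation}\label{wc2}
\lim_{\epsilon\to0}\int_U\int_{\bb{R}^d}f\rho^\epsilon\,d\xi dx
=\sum_{i=1}^K\int_Uf(x,m_i,t)\,\alpha_i(x,t)\,dx\;,
\end{equation}
both for each fixed $t$ and with both sides integrated over $[0,T]$ before the
limit is taken.
\end{rem}

\begin{rem}
The second half of Theorem \ref{main} is \cite[Theorem 2.1]{ST}. We have made
explicit some conventions used there: $a$ depends on $\xi$, the point $m_i$ is the
only minimizer in $\mc{W}_i$, the constants $\kappa_s$ are positive, and the
bound on $u_0^\epsilon$ is uniform in $\epsilon$. The integrability of
$e^{-\Phi/\epsilon_0}$ follows from the tightness assumption of \cite{ST}. We do
not need their assumptions on the derivatives of $u_0^\epsilon$ or on the
connectedness of $\bigcup_i\overline{\mc{W}}_i$.
\end{rem}

\subsection{The associated Markov chain}

The Markov chain on $\{1,\dots,K\}$ with jump rates $r_{i,j}$ has generator
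\begin{equation*}
(\mc{L}\mb{b})_i=\sum_{j=1}^Kr_{i,j}(b_j-b_i)\;,\qquad
\mb{b}=(b_1,\dots,b_K)\in\bb{R}^K\;.
\end{equation*}
Since $\widehat\mu_ir_{i,j}=\kappa_{i,j}/\mu$ is symmetric in $i$ and $j$, the
substitution $b_i=\alpha_i/\widehat\mu_i$ turns the weak form of \eqref{rd} into
\begin{equation}\label{rdweak}
\langle\partial_tb_i,\varphi\rangle
=\int_U\big[-a_iD_xb_i\cdot D_x\varphi+(\mc{L}\mb{b})_i\,\varphi\big]\,dx
\quad\mbox{for all }\varphi\in H^1(U)\;.
\end{equation}
Taking $\varphi=b_i$, summing over $i$ and using Gronwall's inequality, we get
\begin{equation}\label{benergy}
\sup_{0\le t\le T}\|\mb{b}\|_{L^2(U)}^2+\int_0^T\|\mb{b}\|_{H^1(U)}^2\,dt
\;\le\;C\|\alpha^0\|_{L^2(U)}^2\;.
\end{equation}

\section{Preliminary Estimates}\label{s3}

From now on $\epsilon$ is small. The positive constants $c$ and $C$, and those
implied by $O(\cdot)$, may change from line to line. They do not depend on
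$\epsilon$, on the initial data, or on the function $v$ being estimated. In
Sections \ref{s3} and \ref{s4}, all functions depend on $\xi$ alone, and
$D=D_\xi$.

\begin{lem}\label{laplace}
With $\theta_\epsilon=1+O(\epsilon)$ independent of $\xi$, we have
\begin{gather}
w^\epsilon=\frac{\theta_\epsilon\,\epsilon}{\mu\,(2\pi\epsilon)^{d/2}}\,
e^{(H-\Phi)/\epsilon}\;,\qquad \sigma^\epsilon\le C\epsilon^{-d/2}\;,\label{w}\\
\int_{\mc{V}_i}\sigma^\epsilon d\xi=\widehat\mu_i+O(\epsilon)\;,\qquad
\int_{\mc{V}_i}|\xi-m_i|^2\sigma^\epsilon d\xi
+\int_{\mc{V}^c}\sigma^\epsilon d\xi=O(\epsilon)\;.\label{mass}
\end{gather}
\end{lem}

\begin{proof}
For smooth $f$, Laplace's method gives
\begin{equation*}
\int_{\mc{V}_i}f\,e^{-\Phi/\epsilon}d\xi
=(2\pi\epsilon)^{d/2}e^{-h/\epsilon}\,[\mu_if(m_i)+O(\epsilon)]\;.
\end{equation*}
On $\mc{V}^c$ we have $\Phi\ge h+c$, and hence
$e^{-\Phi/\epsilon}\le Ce^{-(h+c)/\epsilon}e^{-\Phi/\epsilon_0}$. Therefore
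$Z_\epsilon=(2\pi\epsilon)^{d/2}e^{-h/\epsilon}[\mu+O(\epsilon)]$, and all the
claims follow.
\end{proof}

We use the notation
\begin{gather*}
(u,v)=\int_{\bb{R}^d}uv\,\sigma^\epsilon d\xi\;,\qquad
\mc{D}(u,v)=\int_{\bb{R}^d}w^\epsilon Du\cdot Dv\,d\xi\;,\\
\|v\|_0^2=(v,v)\;,\qquad \|v\|_1^2=(v,v)+\mc{D}(v,v)\;.
\end{gather*}
Until the end of Section \ref{s4}, $v$ is an arbitrary function in
$H^1_{\rm loc}(\bb{R}^d)$ with $\|v\|_1<\infty$. Its mean on $\mc{V}_i$ is
$\bar v_i=(\chi_i,v)/(\chi_i,1)$, and $|\bar v_i|\le C\|v\|_0$ by \eqref{mass}.

\begin{lem}\label{poincare}
For every compact set $\mc{K}\subset\mc{W}_i$, there are $c,C>0$ such that
\begin{equation*}
\int_{\mc{K}}|v-\bar v_i|\,d\xi\;\le\;Ce^{-c/\epsilon}\,\|v\|_1\;.
\end{equation*}
\end{lem}

\begin{proof}
Since $\mc{W}_i$ is open and connected, $\mc{K}\cup\overline{\mc{V}}_i$ lies in a
connected finite union $\mc{G}$ of open balls with
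$\overline{\mc{G}}\subset\mc{W}_i$. Poincar\'e's inequality holds on $\mc{G}$,
because it holds on balls and passes to the union of two overlapping open sets.
By \eqref{w}, $w^\epsilon\ge e^{2c/\epsilon}$ on $\mc{G}$. Thus, if $v_{\mc{G}}$ is
the Lebesgue mean of $v$ on $\mc{G}$,
\begin{equation*}
\int_{\mc{G}}|v-v_{\mc{G}}|\,d\xi\le C\|Dv\|_{L^2(\mc{G})}
\le Ce^{-c/\epsilon}\|v\|_1\;.
\end{equation*}
Also $|\bar v_i-v_{\mc{G}}|\le C\epsilon^{-d/2}\int_{\mc{G}}|v-v_{\mc{G}}|\,d\xi$
by \eqref{w} and \eqref{mass}. The lemma follows after decreasing $c$.
\end{proof}

\section{Construction of the Test Functions}\label{s4}

\begin{theorem}\label{test}
There are smooth functions
$\psi_1^\epsilon,\dots,\psi_K^\epsilon:\bb{R}^d\to[0,1]$, constant outside a
compact set, such that
\begin{equation}\label{t1}
\|\psi_i^\epsilon-\chi_i\|_0+\|(a-a_i)\psi_i^\epsilon\|_0\;\le\;C\sqrt\epsilon\;.
\end{equation}
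Moreover, with $\psi_{\mb{b}}^\epsilon=\sum_ib_i\psi_i^\epsilon$, we have for all
$\mb{b}\in\bb{R}^K$ and all $v$,
\begin{equation}\label{t2}
\big|\,\mc{D}(\psi_{\mb{b}}^\epsilon,v)+(\psi_{\mc{L}\mb{b}}^\epsilon,v)\,\big|
\;\le\;C\sqrt\epsilon\;|\mb{b}|\;\|v\|_1\;.
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first defines $\psi_i^\epsilon$, and the
second computes the contribution of one saddle to $\mc{D}(\psi_i^\epsilon,v)$.
Fix $i$ and let $\mc{S}_i=\bigcup_{j\ne i}\mc{S}_{i,j}$.

\subsection{Preliminaries}

Let $s\in\mc{S}_{i,j}$. Let $e_1,\dots,e_d$ be orthonormal eigenvectors of
$D^2\Phi(s)$, with eigenvalues $-\lambda_1,\lambda_2,\dots,\lambda_d$, where
$\lambda_1=\lambda_s$. By the Morse lemma \cite[Lemma 2.2]{Mil}, there are smooth
coordinates $y$ centered at $s$ in which $\Phi-H$ is a quadratic form. After a
linear change we may assume that $Dy(s)$ is the identity, and then this form
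must be $\frac12y\cdot D^2\Phi(s)y$. Put $z_k=\sqrt{\lambda_k}\,e_k\cdot y$ and
write $z=(z_1,z')$, where $z'$ is absent if $d=1$. Then
\begin{equation}\label{morse}
\Phi=H+\tfrac12\big(|z'|^2-z_1^2\big)\;,\qquad Dz_k(s)=\sqrt{\lambda_k}\,e_k\;.
\end{equation}
Fix $\eta>0$ so small that the coordinate balls $\mc{O}_s=\{|z|<4\eta\}$,
$s\in\mc{S}_i$, are defined and pairwise disjoint. The cylinder
\begin{equation*}
\mc{Q}_s=\{|z_1|<3\eta,\ |z'|<\eta\}
\end{equation*}
has compact closure in $\mc{O}_s$. Let $\mc{Q}=\bigcup_{s\in\mc{S}_i}\mc{Q}_s$.

The set $\{\Phi<H\}\cap\mc{O}_s$ consists of the two connected cones
$\{\pm z_1>|z'|\}$, and it meets both $\mc{W}_i$ and $\mc{W}_j$. Hence $j$ is
determined by $s$, and, after replacing $e_1$ by $-e_1$ if necessary,
\begin{equation}\label{cones}
\mc{W}_i\cap\mc{O}_s=\{z_1>|z'|\}\;,\qquad
\mc{W}_j\cap\mc{O}_s=\{z_1<-|z'|\}\;.
\end{equation}

\begin{lem}\label{phase}
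There is $g_i\in C_c^\infty(\bb{R}^d)$ such that $g_i=z_1$ on each $\mc{Q}_s$,
$s\in\mc{S}_i$, and
\begin{equation}\label{sign}
g_i>\sqrt{H-\Phi}\ \mbox{ on }\overline{\mc{W}}_i\setminus\mc{S}_i\;,\qquad
g_i<-\sqrt{H-\Phi}\ \mbox{ on }\{\Phi\le H\}\setminus\overline{\mc{W}}_i\;.
\end{equation}
\end{lem}

\begin{proof}
The conditions are convex, so we can glue local solutions. A point of
$\{\Phi\le H\}$ outside $\bigcup_j\overline{\mc{W}}_j$ is a local minimum of
$\Phi$, so there are finitely many such points. Let $\mc{B}$ be the union of these
points and the sets $\overline{\mc{W}}_j$, $j\ne i$, and let
$\mc{A}=\overline{\mc{W}}_i$. Then $\mc{A}$ and $\mc{B}$ are compact,
$\mc{A}\cup\mc{B}=\{\Phi\le H\}$, and $\mc{A}\cap\mc{B}=\mc{S}_i$. The open sets
\begin{equation*}
(\mc{B}\cup\overline{\mc{Q}})^c\;,\qquad(\mc{A}\cup\overline{\mc{Q}})^c\;,\qquad
\mc{O}_s\quad(s\in\mc{S}_i)
\end{equation*}
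therefore cover $\bb{R}^d$. Choose non-negative smooth functions
$\zeta_+,\zeta_-,\zeta_s$, compactly supported in these respective sets, whose
sum is $1$ on $\mc{A}\cup\mc{B}\cup\overline{\mc{Q}}$. Fix $M>\sqrt{H-h}$ and put
\begin{equation*}
g_i=M\zeta_+-M\zeta_-+\sum_{s\in\mc{S}_i}\zeta_s\,z_1\;,
\end{equation*}
where each $z_1$ is the coordinate at the corresponding saddle. On $\mc{Q}_s$ only
$\zeta_s$ is non-zero, so $g_i=z_1$ there.

Consider a point of $\mc{A}\setminus\mc{S}_i$. There $\zeta_-=0$. If the point
lies in $\mc{O}_s$, then $z_1\ge|z'|$ by \eqref{cones} and $z\ne0$, so $z_1>0$, and
$z_1>\sqrt{H-\Phi}$ by \eqref{morse}. Thus $g_i$ is a convex combination of numbers
larger than $\sqrt{H-\Phi}$. At a point of $\mc{B}\setminus\mc{A}$ we have
$\zeta_+=0$. If the point lies in $\mc{O}_s$, then $z_1\le-|z'|$ and $z\neq0$,
and the same argument gives $g_i<-\sqrt{H-\Phi}$.
\end{proof}

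\subsection{Test functions}

Define
\begin{equation}\label{psi}
\psi_i^\epsilon=N\Big(\frac{g_i}{\sqrt\epsilon}\Big)\;,\qquad\mbox{so that}\qquad
D\psi_i^\epsilon=\frac{e^{-g_i^2/(2\epsilon)}}{\sqrt{2\pi\epsilon}}\,Dg_i\;,
\end{equation}
where $N(p)=(2\pi)^{-1/2}\int_{-\infty}^pe^{-q^2/2}dq$.

\begin{lem}\label{flux}
For $s\in\mc{S}_{i,j}$, we have
\begin{equation*}
\int_{\mc{Q}_s}w^\epsilon D\psi_i^\epsilon\cdot Dv\,d\xi
=\frac{\kappa_s}{\mu}\,(\bar v_i-\bar v_j)+O(\sqrt\epsilon)\,\|v\|_1\;.
\end{equation*}
\end{lem}

\begin{proof}
We work in the coordinates $z$. The change of variables does not depend on
$\epsilon$, and $Dz$ and its inverse are bounded on $\mc{Q}_s$. By the chain rule,
\begin{equation*}
Dz_1\cdot Dv\;d\xi=2\pi\,X\cdot D_zv\;dz\;,\qquad\mbox{where}\quad
X_k=\frac{Dz_1\cdot Dz_k}{2\pi\,|\det Dz|}\;.
\end{equation*}
The field $X$ is smooth, and $X(0)=(\kappa_s,0,\dots,0)$ by \eqref{morse}. Let
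\begin{equation*}
\gamma(z')=(2\pi\epsilon)^{-(d-1)/2}\,e^{-|z'|^2/(2\epsilon)}\;,
\end{equation*}
with $\gamma=1$ if $d=1$. When we multiply \eqref{w} by \eqref{psi}, the factors
$e^{\pm z_1^2/(2\epsilon)}$ cancel, and we obtain the exact identity
\begin{equation}\label{f1}
\int_{\mc{Q}_s}w^\epsilon D\psi_i^\epsilon\cdot Dv\,d\xi
=\frac{\theta_\epsilon}{\mu}\int_{\mc{Q}_s}\gamma\,X\cdot D_zv\,dz\;.
\end{equation}

Let $\beta(z_1)=\min\{1,\,3-|z_1|/\eta\}$. The fields $X$ and
$(\kappa_s\beta,0,\dots,0)$ are Lipschitz and agree at $z=0$, so they differ by at
most $C|z|$. Furthermore
$\gamma^2/w^\epsilon\le C\epsilon^{-d/2}e^{-|z|^2/(2\epsilon)}$, by \eqref{w} and
\eqref{morse}. The Cauchy-Schwarz inequality now gives
\begin{multline}\label{f2}
\Big|\int_{\mc{Q}_s}\gamma\,\big(X\cdot D_zv
-\kappa_s\beta\,\partial_{z_1}v\big)\,dz\Big|\\
\le C\Big(\int_{\mc{Q}_s}\frac{\gamma^2|z|^2}{w^\epsilon}\,dz\Big)^{1/2}
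\Big(\int_{\mc{Q}_s}w^\epsilon|D_zv|^2\,dz\Big)^{1/2}
\le C\sqrt\epsilon\,\|v\|_1\;.
\end{multline}

Since $\gamma$ does not depend on $z_1$ and $\beta(\pm3\eta)=0$, integration by
parts in $z_1$ yields
\begin{equation}\label{f3}
\int_{\mc{Q}_s}\gamma\,\beta\,\partial_{z_1}v\,dz
=\frac1\eta\int_{\mc{Q}_s^+}\gamma\,v\,dz
-\frac1\eta\int_{\mc{Q}_s^-}\gamma\,v\,dz\;,
\end{equation}
where $\mc{Q}_s^\pm=\{2\eta\le\pm z_1\le3\eta,\ |z'|\le\eta\}$. By \eqref{cones},
$\mc{Q}_s^+$ and $\mc{Q}_s^-$ are compact subsets of $\mc{W}_i$ and $\mc{W}_j$,
respectively. We have $\gamma\le C\epsilon^{-(d-1)/2}$ and
$\eta^{-1}\int_{\mc{Q}_s^\pm}\gamma\,dz=1+O(e^{-c/\epsilon})$. Hence, by Lemma
\ref{poincare}, the right-hand side of \eqref{f3} equals
$\bar v_i-\bar v_j+O(e^{-c/\epsilon})\|v\|_1$. Together with \eqref{f1},
\eqref{f2} and $\theta_\epsilon=1+O(\epsilon)$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
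By \eqref{sign}, $g_i\ge c$ on $\mc{V}_i$ and $g_i\le-c$ on $\mc{V}_j$ for $j\ne i$.
So $|\psi_i^\epsilon-\chi_i|$ is at most $e^{-c/\epsilon}$ on $\mc{V}$, and at most
$1$ elsewhere. Also, $a$ is bounded and $|a-a_i|\le C|\xi-m_i|$ on $\mc{V}_i$. Thus
\eqref{t1} follows from \eqref{mass}.

Again by \eqref{sign}, $\Phi+g_i^2>H$ on $\bb{R}^d\setminus\mc{S}_i$. Hence
$\Phi+g_i^2\ge H+c$ on the compact set $\operatorname{supp}g_i\setminus\mc{Q}$, and
\begin{equation*}
\int_{\mc{Q}^c}w^\epsilon|D\psi_i^\epsilon|^2\,d\xi
\le C\epsilon^{-d/2}\int_{\mc{Q}^c}e^{-(\Phi+g_i^2-H)/\epsilon}|Dg_i|^2\,d\xi
\le C\epsilon^{-d/2}e^{-c/\epsilon}\le C\epsilon\;.
\end{equation*}
Using the Cauchy-Schwarz inequality on $\mc{Q}^c$ and Lemma \ref{flux} on each
$\mc{Q}_s$, we find
\begin{equation*}
\mc{D}(\psi_i^\epsilon,v)
=\frac1\mu\sum_{j=1}^K\kappa_{i,j}(\bar v_i-\bar v_j)+O(\sqrt\epsilon)\|v\|_1\;.
\end{equation*}
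On the other hand, \eqref{t1} and \eqref{mass} give
$(\psi_i^\epsilon,v)=\widehat\mu_i\bar v_i+O(\sqrt\epsilon)\|v\|_0$. Therefore, up
to an error $O(\sqrt\epsilon)|\mb{b}|\,\|v\|_1$, the quantity to be estimated in
\eqref{t2} is
\begin{equation*}
\frac1\mu\sum_{i,j=1}^K\kappa_{i,j}
\big[b_i(\bar v_i-\bar v_j)+(b_j-b_i)\bar v_i\big]
=\frac1\mu\sum_{i,j=1}^K\kappa_{i,j}\,(b_j\bar v_i-b_i\bar v_j)\;.
\end{equation*}
This vanishes because $\kappa_{i,j}=\kappa_{j,i}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b_i=\alpha_i/\widehat\mu_i$, and define the approximate solution
\begin{equation*}
\widetilde u(x,\xi,t)=\sum_{i=1}^Kb_i(x,t)\,\psi_i^\epsilon(\xi)\;.
\end{equation*}
For $v\in\ms{H}^1$, put $\varphi_i(x)=(\psi_i^\epsilon,v(x,\cdot))$. The map
$v\mapsto\varphi_i$ is bounded from $\ms{H}^1$ to $H^1(U)$, with
$D_x\varphi_i=(\psi_i^\epsilon,D_xv)$. Hence $\widetilde u$ is in the class
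\eqref{class}, and
$\langle\widetilde u_t,v\rangle=\sum_i\langle\partial_tb_i,\varphi_i\rangle$.
Using \eqref{rdweak} with $\varphi=\varphi_i$, we obtain
\begin{multline*}
\langle\widetilde u_t,v\rangle+\ms{E}(\widetilde u,v)
=\sum_{i=1}^K\int_UD_xb_i\cdot\big((a-a_i)\psi_i^\epsilon,\,D_xv\big)\,dx\\
+\int_U\big[\mc{D}(\psi_{\mb{b}}^\epsilon,v)
+(\psi_{\mc{L}\mb{b}}^\epsilon,v)\big]\,dx\;.
\end{multline*}
We apply \eqref{t1} to the first term and \eqref{t2} to the second, for almost
every $x$. Since $\inf a>0$, this gives
\begin{equation}\label{residual}
\big|\langle\widetilde u_t,v\rangle+\ms{E}(\widetilde u,v)\big|
\le C\sqrt\epsilon\,\|\mb{b}\|_{H^1(U)}\|v\|_{\ms{H}^1}
\le C\epsilon\,\|\mb{b}\|_{H^1(U)}^2+\|v\|_{\ms{H}^1}^2\;.
\end{equation}
Now take $v=u^\epsilon-\widetilde u$. By \eqref{weak} and \eqref{residual}, for
almost every $t$,
\begin{equation*}
\frac12\frac{d}{dt}\|v\|_{\ms{H}}^2+\ms{E}(v,v)
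\le C\epsilon\,\|\mb{b}\|_{H^1(U)}^2+\|v\|_{\ms{H}}^2+\ms{E}(v,v)\;.
\end{equation*}
The terms $\ms{E}(v,v)$ cancel, and Gronwall's inequality and \eqref{benergy} yield
\begin{equation*}
\sup_{0\le t\le T}\|v(t)\|_{\ms{H}}
\le C\big(\|v(0)\|_{\ms{H}}+\sqrt\epsilon\,\|\alpha^0\|_{L^2(U)}\big)\;.
\end{equation*}
By \eqref{t1} and \eqref{benergy}, $\|v(t)\|_{\ms{H}}$ and $\Theta_\epsilon(t)$
differ by at most $C\sqrt\epsilon\,\|\alpha^0\|_{L^2(U)}$ for every $t$. This
proves \eqref{rate}.

Suppose next that the $u_0^\epsilon$ are uniformly bounded and satisfy
\eqref{init}. By \eqref{mass},
\begin{equation*}
\Theta_\epsilon(0)^2\le|U|\sum_{i=1}^K\,\sup_{U\times\mc{V}_i}
\big|u_0^\epsilon-\alpha_i^0/\widehat\mu_i\big|^2
+C\int_{\mc{V}^c}\sigma^\epsilon d\xi\;\longrightarrow\;0\;,
\end{equation*}
so $\Theta_\epsilon\to0$ uniformly on $[0,T]$. Let $f$ be as in Remark
\ref{sense}. Since $\rho^\epsilon=u^\epsilon\sigma^\epsilon$, the Cauchy-Schwarz
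inequality gives
\begin{equation*}
\int_U\int_{\bb{R}^d}f\rho^\epsilon\,d\xi dx
=\sum_{i=1}^K\int_U\alpha_i\,
\Big[\frac{1}{\widehat\mu_i}\int_{\mc{V}_i}f\sigma^\epsilon d\xi\Big]\,dx
+O\big(\Theta_\epsilon(t)\sup|f|\big)\;.
\end{equation*}
By \eqref{mass}, the expression in square brackets is uniformly bounded and tends
to $f(x,m_i,t)$ for each $(x,t)$. Dominated convergence on $U$ proves \eqref{wc2}
for each $t$, and dominated convergence on $U\times[0,T]$ proves its
time-integrated form.
\end{proof}

\end{document}
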